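\documentclass[11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\Cx}{\mathbb C^\times}
\newcommand{\uqg}{U_q(\g)}
\newcommand{\uqgh}{U_q(\widehat\g)}
\newcommand{\Uh}{\hat U}
\newcommand{\cat}{\hat{\mathcal O}}
\newcommand{\al}{\alpha}
\newcommand{\ka}{\kappa}
\newcommand{\f}{\boldsymbol f}
\newcommand{\bg}{\boldsymbol g}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\begin{document}
\title{Least affinizations and the contravariant form}
\author{Claude}
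\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be of type A, B, C, F or G. Mukhin and Young classified the least
affinizations of the simple highest weight $\uqg$-modules, for arbitrary highest
weight. We give a short proof of their theorem. It replaces their computation of
$q$-characters by one identity in the Drinfeld generators and an orthogonality
argument, and it treats all supports of the highest weight at once.
\end{abstract}
\maketitle

\section{Introduction}
Let $\g$ be a complex simple Lie algebra whose Dynkin diagram has no trivalent
node, and suppose $q\in\Cx$ is not a root of unity. A simple highest weight
$\uqg$-module $V$ shares its highest weight with many simple $\uqgh$-modules in
the category $\cat$ of \cite{H}. These are the affinizations of $V$, and they are
ordered by the sizes of their weight spaces. Mukhin and Young
\cite[Theorem 5.7]{MY} showed that there is a least one: its highest $\ell$-weight
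has at most one zero and one pole at each node, and these are linked along the
diagram in one of two directions. In this paper we give a short proof of that
result (see Theorem \ref{main} below).

\medskip

For finite-dimensional $V$ the classification is due to Chari and Pressley
\cite{C,CPnsl,CPsl}, whose arguments use complete reducibility and tensor
products. To our knowledge the only earlier proof for arbitrary $V$ is that of
\cite{MY}. It rests on a theory of $q$-characters for $\cat$ and on the
description of the simple modules for $\mathfrak{sl}_2$. The top of the
$q$-character is then computed for highest weights supported on two nodes and on
three nodes, keeping track of cancellations and double poles, and the general
case is reduced to these.

\medskip

We compute no $q$-characters, and no weight multiplicities. Let $v$ be the highest
vector of an affinization $L$. The contravariant form shows that a weight space of
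$L$ has the same dimension as that of $V$ exactly when it lies in $\uqg v$.
Consider the weights obtained by lowering at most once in each simple direction.
If the zeros and poles are linked, a straightening argument puts all of these
weight spaces in $\uqg v$ (Proposition \ref{good}). If they are not, then on a
shortest interval where linking fails we write down a vector outside $\uqg v$
(Proposition \ref{bad}). Both steps come from one identity, Lemma \ref{key}.
Coincidences among the zeros and poles need no separate treatment. In particular
the argument covers some highest weights for which a reduction to three nodes is
not available; see Remark \ref{four}.

\medskip

Several ingredients are taken from earlier work. That these weights suffice to
detect least affinizations is an idea of \cite{MY}, and operators of the form
$x^-_{j,1}-p\,x^-_{j,0}$ appear in the expansion lemma there. The strategy of
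passing to a shortest bad interval is that of \cite{CPsl}, where Proposition 3.3
is the finite-dimensional type A case of our Proposition \ref{bad}, proved by a
different method. The form is Shapovalov's \cite{S}; a related description of
simple modules by means of a pairing is used by Negu\c{t} \cite{N}. The lemmas of
\S\ref{simple} are standard in nature, and we prove them all, so that no result of
\cite{MY} is assumed.

\medskip

In \S\ref{back} we fix notation and list the facts about $\uqgh$ that we quote.
Section \ref{simple} concerns the form, strings and duality. The theorem is stated
and proved in \S\ref{least}. Numbered references to \cite{MY,CPsl,HJ} are to the
arXiv versions.

\section{Background}\label{back}
\subsection{Cartan data}
Number the nodes $I=\{1,\dots,N\}$ consecutively along the Dynkin diagram. Let
$B_{ij}=(\al_i,\al_j)$ be the symmetrized Cartan matrix, so that for $i\ne j$ we
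have $B_{ij}\neq0$ exactly when $|i-j|=1$. Put
\[
q_i=q^{B_{ii}/2},\qquad t_i=q^{-B_{i,i+1}},\qquad
\{x\}_i=\frac{x-x^{-1}}{q_i-q_i^{-1}}.
\]
Let $Q^+$ be the monoid spanned by the simple roots, with its usual order. For
$\beta=\sum\beta_i\al_i\in Q^+$ let $\supp\beta=\{i:\beta_i>0\}$, and for
$K\subseteq I$ let $\al_K=\sum_{i\in K}\al_i$. An \emph{interval} is a nonempty
connected subset of $I$. We write $[m,n]=\{i\in I: m\le i\le n\}$.

\subsection{Quantum affine algebras}
On modules in $\cat$ the central element $c^{1/2}$ acts as $1$, so we work with the
corresponding quotient $\Uh$ of $\uqgh$. In Drinfeld's presentation \cite{Dr,B} it
has generators $x^\pm_{i,r}$, $k_i^{\pm1}$, $h_{i,s}$ ($i\in I$, $r,s\in\Z$,
$s\neq0$). The $k_i^{\pm1}$ and $h_{i,s}$ generate a commutative subalgebra
$\Uh^0$. Set
\[
\phi_i^\pm(u)=\sum_{r\in\Z}\phi^\pm_{i,r}u^r
=k_i^{\pm1}\exp\Bigl(\pm(q-q^{-1})\sum_{s>0}h_{i,\pm s}u^{\pm s}\Bigr),
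\qquad \psi_{i,r}=\frac{\phi^+_{i,r}-\phi^-_{i,r}}{q_i-q_i^{-1}},
\]
so that $\psi_{i,0}=\{k_i\}_i$. The remaining relations are
\begin{gather}
k_ix^\pm_{j,r}k_i^{-1}=q^{\pm B_{ij}}x^\pm_{j,r},\qquad
[h_{i,s},x^\pm_{j,r}]=\pm\frac{q^{sB_{ij}}-q^{-sB_{ij}}}{s(q-q^{-1})}\,x^\pm_{j,r+s},
\notag\\
[x^+_{i,r},x^-_{j,s}]=\delta_{ij}\psi_{i,r+s},\label{ef}\\
x^\pm_{i,r+1}x^\pm_{j,s}-q^{\pm B_{ij}}x^\pm_{j,s}x^\pm_{i,r+1}
=q^{\pm B_{ij}}x^\pm_{i,r}x^\pm_{j,s+1}-x^\pm_{j,s+1}x^\pm_{i,r},\label{quad}
\end{gather}
together with the Serre relations. In particular, \emph{generators at nodes $i,j$
with $|i-j|>1$ commute}; we use this constantly. The algebra is graded by
$\deg x^\pm_{i,r}=\pm\al_i$ and $\deg\Uh^0=0$, and $\Uh=\Uh^-\Uh^0\Uh^+$, where
$\Uh^\pm$ is generated by the $x^\pm_{i,r}$. The elements $x^\pm_{i,0}$ and
$k_i^{\pm1}$ generate $U=\uqg$.

The relations are preserved by an anti-automorphism $\omega$ and by automorphisms
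$\hat\varphi$ and $\tau_a$, $a\in\Cx$, given by
\begin{align*}
\omega&:\ x^\pm_{i,r}\mapsto x^\mp_{i,r},&
 \phi_i^\pm(u)&\mapsto\phi_i^\pm(u),\\
\hat\varphi&:\ x^\pm_{i,r}\mapsto -x^\mp_{i,-r},&
 \phi_i^\pm(u)&\mapsto\phi_i^\mp(u^{-1}),\\
\tau_a&:\ x^\pm_{i,r}\mapsto a^rx^\pm_{i,r},&
 \phi_i^\pm(u)&\mapsto\phi_i^\pm(au).
\end{align*}

We give $\Uh$ the Hopf structure of \cite[\S2.1]{HJ}. Its antipode $S$ is bijective,
preserves degrees, and satisfies $S(x^+_{i,0})=-k_i^{-1}x^+_{i,0}$,
$S(x^-_{i,0})=-x^-_{i,0}k_i$ and $S(k_i)=k_i^{-1}$. The counit sends
$\phi^\pm_i(u)$ to $1$. By a theorem of Damiani \cite{Da}, in the form recorded in
\cite[Theorem 2.6]{HJ}, one has coefficientwise
\begin{equation}\label{cop}
\Delta\phi_i^\pm(u)\in\phi_i^\pm(u)\otimes\phi_i^\pm(u)
+\sum_{\beta\in Q^+\setminus\{0\}}\Uh_{-\beta}\otimes\Uh_{\beta}.
\end{equation}
The Hopf structure is needed only in Lemma \ref{dual}.

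\section{Simple modules}\label{simple}
Fix $\ka=(\ka_i)_{i\in I}\in(\Cx)^I$, and let $V(\ka)$ be the simple $U$-module
with a highest weight vector on which $k_i$ acts by $\ka_i$. A \emph{rational
$\ell$-weight of weight $\ka$} is a tuple $\f=(f_i(u))_{i\in I}$ of rational
functions with $f_i(0)=\ka_i$ and $f_i(\infty)=\ka_i^{-1}$. All $\ell$-weights below
are of this kind. Let $L=L(\f)$ be the simple $\Uh$-module generated by a vector
$v$ which is killed by all $x^+_{i,r}$, and on which $\phi_i^+(u)$ and
$\phi_i^-(u)$ act by the expansions of $f_i$ at $0$ and $\infty$.

For $\beta\in Q^+$ let $L_\beta$ be the weight space on which each $k_i$ acts by
$\ka_iq^{-(\al_i,\beta)}$; for $\beta\notin Q^+$ it is zero. It is spanned by the
\emph{words} $x^-_{i_1,r_1}\cdots x^-_{i_l,r_l}v$ with
$\al_{i_1}+\dots+\al_{i_l}=\beta$. We abbreviate $L_{\al_K}$ to $L_K$, and put
\[
d_\beta(\f)=\dim L(\f)_\beta,\qquad e_\beta=\dim V(\ka)_\beta .
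\]

\subsection{The contravariant form}
Let $\pi:L\to\C$ give the coefficient of $v$ in the weight decomposition. The
triangular decomposition shows that $\pi(\omega(x)v)=\pi(xv)$ for all $x\in\Uh$.
Hence $\form{xv}{yv}=\pi(\omega(x)yv)$ is a well-defined symmetric bilinear form on
$L$. For this form $x^+_{i,r}$ is adjoint to $x^-_{i,r}$, and distinct weight
spaces are orthogonal. Its radical is a proper submodule, so it is nondegenerate.

Thus a nonzero $w\in L_\beta$ pairs nontrivially with some word. Equivalently,
$Yw=v$ for some scalar multiple $Y$ of a monomial in the $x^+_{i,r}$,
$i\in\supp\beta$. In particular, if $\beta\neq0$, a vector of $L_\beta$ killed by
all $x^+_{i,r}$ is zero.

\begin{lem}\label{formlem}
Let $\beta\in Q^+$.
\begin{enumerate}[(i)]
\item $d_\beta(\f)\ge e_\beta$, with equality if and only if $L_\beta\subseteq Uv$.
\item Write $\beta=\sum_J\beta_J$, where $J$ runs over the connected components of
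$\supp\beta$ and $\supp\beta_J=J$. Then $d_\beta(\f)=\prod_Jd_{\beta_J}(\f)$, and
$d_{\beta_J}(\f)$ depends only on $(f_i)_{i\in J}$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) The radical of the form restricted to $Uv$ is the maximal proper $U$-submodule
of $Uv$. So the form has rank $e_\beta$ on $L_\beta\cap Uv$, while it is
nondegenerate on $L_\beta$.

(ii) The number $d_\beta(\f)$ is the rank of the Gram matrix of the words in
$L_\beta$. The entries are computed from the relations among generators at nodes of
$\supp\beta$, and involve only the $f_i$ at those nodes. Generators from different
components commute. Hence, after grouping the letters of each word by component, the
Gram matrix for $\beta$ is the tensor product of those for the $\beta_J$.
\end{proof}

\subsection{Strings}
We call $f_i$ a \emph{string with parameter} $p_i\in\Cx$ if
\begin{equation}\label{string}
f_i(u)=\ka_i\,\frac{1-z_iu}{1-p_iu},\qquad\text{where}\quad z_i=\ka_i^{-2}p_i .
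\end{equation}
If $\ka_i^2\neq1$ the string determines its parameter. If $\ka_i^2=1$ it is constant,
and every $p_i$ is a parameter. Expanding at $0$ and $\infty$, one sees that
\eqref{string} is equivalent to
\begin{equation}\label{psi}
\psi_{i,r}v=p_i^r\{\ka_i\}_i\,v\qquad\text{for all }r\in\Z.
\end{equation}

\begin{lem}\label{stringlem}
\begin{enumerate}[(i)]
\item $L_{\al_i}\subseteq Uv$ if and only if $f_i$ is a string.
\item If every $f_i$ is a string, then every $L_\beta$ is finite-dimensional.
\end{enumerate}
\end{lem}
\begin{proof}
(i) If \eqref{psi} holds, then $(x^-_{i,r}-p_i^rx^-_{i,0})v$ is killed by all
$x^+_{j,s}$, and so vanishes. Conversely, suppose $x^-_{i,1}v=p\,x^-_{i,0}v$ with
$p\in\C$. Applying $x^+_{i,r}$ gives $\psi_{i,r+1}v=p\,\psi_{i,r}v$ for all $r$.
This yields \eqref{psi} with $p_i=p$ if $p\neq0$, and with any $p_i$ if $p=0$.

(ii) We follow \cite[\S5]{CPrep} and induct on the height of $\beta$, height one
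being covered by (i). For larger height, choose $R$ so that every
$L_{\beta-\al_i}$ is spanned by vectors $x^-_{j,s}w$ with $|s|\le R$. The space
$M=\sum_{j}\sum_{|s|\le R+1}x^-_{j,s}L_{\beta-\al_j}$ is finite-dimensional, and
\eqref{quad} gives
$x^-_{i,r\pm1}L_{\beta-\al_i}\subseteq x^-_{i,r}L_{\beta-\al_i}+M$. Starting from
$r=0$ we obtain $L_\beta=M$.
\end{proof}

\subsection{Dual modules}
Define $\f^\dag$ by $f_i^\dag(u)=1/f_i(u^{-1})$. It again has weight $\ka$. If $f_i$
is a string then so is $f_i^\dag$, with $(p_i,z_i)$ replaced by
$(z_i^{-1},p_i^{-1})$. The next lemma is the duality of \cite{C} and
\cite[Proposition 5.2]{MY}, written with the help of the form.

\begin{lem}\label{dual}
As $U$-modules, $L(\f(au))\cong L(\f)\cong L(\f^\dag)$ for all $a\in\Cx$.
\end{lem}
\begin{proof}
For the first isomorphism pull back by $\tau_a$, which is the identity on $U$. For
the second, pull back by the degree-preserving automorphism
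$\theta=\omega S\hat\varphi$. The result is simple, with highest vector $v$.
Elements of positive degree kill $v$, so \eqref{cop} and the antipode axiom give
$S(\phi^\pm_i(u))\phi_i^\pm(u)v=v$. An element of degree zero acts on $v$ by the
same scalar as its image under $\omega$. Therefore
$\theta(\phi_i^\pm(u))v=f_i^\dag(u)v$, and $\theta^*L\cong L(\f^\dag)$.

On $U$ we have $\theta(k_i)=k_i$, $\theta(x^+_{i,0})=k_ix^+_{i,0}$ and
$\theta(x^-_{i,0})=x^-_{i,0}k_i^{-1}$. Let $T$ act on $L_\beta$ by the scalar
$T_\beta=q^{-(\beta,\beta)/2}\prod_i(q_i\ka_i)^{\beta_i}$. Then
$T_{\beta+\al_i}/T_\beta$ is the eigenvalue of $k_i$ on $L_\beta$, whence
$T\theta(x)=xT$ for all $x\in U$.
\end{proof}

\section{Least affinizations}\label{least}
\subsection{Definition of least affinizations}
An \emph{affinization} of $V(\ka)$ is a module $L(\f)$, with $\f$ of weight $\ka$,
which lies in $\cat$; that is, whose weight spaces are finite-dimensional. (This
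condition is in fact automatic \cite[Theorem 3.6]{MY}, but Lemma \ref{stringlem} is
all we need.) Affinizations are \emph{equivalent} if they are isomorphic over $U$.
Write $L(\f)\preceq L(\bg)$ if for every $\beta\in Q^+$ either
\[
d_\beta(\f)\le d_\beta(\bg),\qquad\text{or}\qquad
d_{\beta'}(\f)<d_{\beta'}(\bg)\ \text{ for some $\beta'\in Q^+$ with $\beta'\le\beta$.}
\]
An affinization $L(\f)$ is \emph{least} if $L(\f)\preceq L(\bg)$ for every
affinization $L(\bg)$ of $V(\ka)$.

\subsection{Classification in types ABCFG}
\begin{defn}
Let $J$ be an interval. We say $\f$ has \emph{type $+$} (resp.\ \emph{type $-$}) on
$J$ if the $f_i$, $i\in J$, are strings whose parameters can be chosen so that
\[
z_{i+1}=t_ip_i\qquad(\text{resp. } z_i=t_ip_{i+1})\qquad\text{whenever }i,i+1\in J.
\]
In either case $\f$ is \emph{aligned} on $J$.
\end{defn}
For each type, any one parameter can be prescribed freely and determines the others.
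The two types are exchanged by $\f\mapsto\f^\dag$, and also by reversing the
numbering of the nodes.

\begin{thm}[Mukhin--Young]\label{main}
Let $\ka\in(\Cx)^I$. An affinization $L(\f)$ of $V(\ka)$ is least if and only if
$\f$ is aligned on $I$. Such affinizations exist and form a single equivalence class.
\end{thm}

\begin{rem}
In the notation of \cite[Theorem 5.7]{MY}, $\ka_i=q_i^{\lambda_i}$. Type $+$ is the
case $\epsilon=1$, $c_i=p_i$, and type $-$ is the case $\epsilon=-1$, $c_i=z_i$. For
$\epsilon=-1$ the function displayed there must be inverted in order to have weight
$\ka$. Our two types are conditions (I) and (II) in the restatement of the theorem
in \cite[\S5.6]{MY}.
\end{rem}

After two lemmas in \S\ref{prelim}, we treat aligned $\ell$-weights in
\S\ref{alsec} and all others in \S\ref{nonsec}. The theorem is deduced in
\S\ref{pfsec}.

\subsection{Preliminary lemmas}\label{prelim}
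When $f_j$ is a string and a parameter $p_j$ has been chosen, put
\[
D_{j,r}=x^-_{j,r+1}-p_jx^-_{j,r}.
\]

\begin{lem}\label{key}
Suppose $f_j$ is a string, and let $w\in L_K$, where $K$ contains none of
$j-1,j,j+1$. Then $x^+_{j,s}D_{j,r}w=0$. Moreover, if $i=j\pm1$ and $t=q^{-B_{ij}}$,
then
\begin{equation}\label{keyeq}
x^+_{j,s}D_{j,r}\,x^-_{i,l}w
=\gamma\,t^{r+s}\bigl(x^-_{i,l+r+s+1}-t^{-1}z_j\,x^-_{i,l+r+s}\bigr)w,
\qquad \gamma=\frac{\ka_j(t^2-1)}{q_j-q_j^{-1}}\neq0 .
\end{equation}
\end{lem}
\begin{proof}
Put $\Psi_r=\psi_{j,r+1}-p_j\psi_{j,r}$. Since $x^+_{j,s}$ kills $w$ and
$x^-_{i,l}w$, the operator $x^+_{j,s}D_{j,r}$ acts on both as $\Psi_{r+s}$. Each
$\psi_{j,r}$ acts on $w$ as it does on $v$, so $\Psi_rw=0$ by \eqref{psi}. This is
the first claim.

Taking the commutator of $x^+_{j,0}$ with \eqref{quad}, with $i$ and $j$
interchanged, gives
\begin{equation}\label{psix}
\psi_{j,r+1}x^-_{i,l}-t\,x^-_{i,l}\psi_{j,r+1}
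=t\,\psi_{j,r}x^-_{i,l+1}-x^-_{i,l+1}\psi_{j,r}.
\end{equation}
By linearity the same holds for the $\Psi_r$, and so
$\Psi_{r+1}x^-_{i,l}w=t\,\Psi_rx^-_{i,l+1}w$. This reduces \eqref{keyeq} to the case
$r+s=0$. Now $\psi_{j,0}$ acts on each $x^-_{i,l}w$ by $\{t\ka_j\}_j$, so
\eqref{psix} with $r=0$ gives
\[
\Psi_0x^-_{i,l}w=\bigl(t\{t\ka_j\}_j-\{\ka_j\}_j\bigr)x^-_{i,l+1}w
-p_j\bigl(\{t\ka_j\}_j-t\{\ka_j\}_j\bigr)x^-_{i,l}w .
\]
The two brackets equal $\gamma$ and $\gamma t^{-1}\ka_j^{-2}$.
\end{proof}

For $i=j-1$, the type $+$ condition says precisely that the operator on the right of
\eqref{keyeq} is a multiple of $D_{j-1,l+r+s}$.

\begin{lem}\label{vanish}
Suppose $\f$ has type $+$ on an interval $J$. If $j\in J$ and
$K\subseteq J\setminus\{j,j+1\}$, then $D_{j,r}L_K=0$ for all $r\in\Z$.
\end{lem}
\begin{proof}
We induct on $|K|$, for all $j$ at once. Let $w\in L_K$ be a word. It is enough to
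show that every $x^+_{i,s}$ kills $D_{j,r}w$. For $i\neq j$, the element $x^+_{i,s}$
commutes with $D_{j,r}$, and it either kills $L_K$ or maps it to
$L_{K\setminus\{i\}}$ with $i\in K$; so induction applies. Let $i=j$. If
$j-1\notin K$, use the first claim of Lemma \ref{key}. Otherwise
$w=Xx^-_{j-1,l}w'$, where the letters of $X$ and of the shorter word $w'$ are at
nodes other than $j-1,j,j+1$. By \eqref{keyeq}, $x^+_{j,s}D_{j,r}w$ is a multiple of
$XD_{j-1,l+r+s}w'$, which vanishes by induction.
\end{proof}

\subsection{The aligned case}\label{alsec}
\begin{prop}\label{good}
If $\f$ has type $+$ on $I$, then $L_K\subseteq Uv$ for every $K\subseteq I$.
\end{prop}
\begin{proof}
We induct on $|K|$, the case $K=\emptyset$ being trivial. We have
$L_K=\sum_{i\in K}M_i$, where $M_i=\sum_rx^-_{i,r}L_{K\setminus\{i\}}$, and we know
that $x^-_{i,0}L_{K\setminus\{i\}}\subseteq Uv$. Let us show that $M_i\subseteq Uv$
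by descending induction on $i\in K$.

If $i+1\notin K$, then $M_i=x^-_{i,0}L_{K\setminus\{i\}}$ by Lemma \ref{vanish}.
Suppose $i+1\in K$. Letters at nodes greater than $i$ commute with those at nodes
less than $i$, so every word in $L_{K\setminus\{i\}}$ can be written as $x^-_{j,s}w$
with $j>i$. If $j>i+1$, then $x^-_{i,r}x^-_{j,s}w\in M_j$. If $j=i+1$, then repeated
use of \eqref{quad} gives
\[
x^-_{i,r}x^-_{j,s}w\equiv t_i^{\,r}\,x^-_{i,0}x^-_{j,r+s}w\pmod{M_j}.
\]
In both cases the vector lies in $Uv$.
\end{proof}

\subsection{The non-aligned case}\label{nonsec}
\begin{prop}\label{bad}
Suppose $\f$ is not aligned on the interval $J=[m,n]$, but is aligned on every
smaller interval in $J$. Then $d_{\al_J}(\f)>e_{\al_J}$.
\end{prop}
\begin{proof}
By Lemma \ref{formlem}(i) we need a vector in $L_J$ outside $Uv$. If $m=n$, use
Lemma \ref{stringlem}(i). So let $m<n$; then all $f_i$, $i\in J$, are strings.

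We first note that $\f$ has opposite types on $[m,n-1]$ and $[m+1,n]$. Indeed, if
some $f_i$ with $m<i<n$ is nonconstant, two choices of parameters of the same type
would agree at $i$, hence on the whole overlap, and $\f$ would be aligned on $J$.
If there is no such $f_i$, each of the two intervals carries at most one nonconstant
string, and $\f$ has both types on each. By Lemma \ref{dual} we may replace $\f$ by
$\f^\dag$. So assume that $\f$ has type $+$ on $[m+1,n]$ and type $-$ on $[m,n-1]$.

Choose parameters of type $+$ on $[m+1,n]$, and put $D_k=D_{k,0}$ for $m<k\le n$.
Put also $D_m=x^-_{m,1}-c\,x^-_{m,0}$, where $c=t_m^{-1}z_{m+1}$. With $y_{m-1}=v$,
define for $k\in J$
\[
y_k=x^-_{k,0}\cdots x^-_{m+1,0}x^-_{m,0}v,\qquad a_k=D_ky_{k-1}.
\]
We claim that
\begin{equation}\label{ak}
\form{a_k}{y_k}\neq0,\qquad\text{and}\qquad x^+_{i,s}a_k=0\quad\text{for all }i<k,\ s\in\Z .
\end{equation}
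Since $\f$ does not have type $+$ on $J$, the number $c$ is not a parameter of
$f_m$. Thus $\ka_m^2\ne1$ and $p_m\neq c$, so
$\form{a_m}{y_m}=(p_m-c)\{\ka_m\}_m\neq0$. For $k>m$, \eqref{keyeq} shows that
$x^+_{k,0}a_k$ is a nonzero multiple of $a_{k-1}$. Hence $\form{a_k}{y_k}$ is a
nonzero multiple of $\form{a_{k-1}}{y_{k-1}}$, and the first claim follows. The
second is clear for $i<m$. For $m\le i<k$ we have
$x^+_{i,s}a_k=D_kx^+_{i,s}y_{k-1}$. The vector $x^+_{i,s}y_{k-1}$ is a combination of
words $Xw$, with $X$ a product of letters at nodes in $[m,i-1]$ and
$w\in L_{[i+1,k-1]}$. Then $D_kXw=XD_kw=0$, by Lemma \ref{vanish} applied to
$[m+1,n]$. This proves \eqref{ak}.

Now carry out the same construction with the numbering reversed, using type $-$ on
$[m,n-1]$. The counterpart of $a_n$ is a vector $b\in L_J$ such that
\begin{equation}\label{b}
b\neq0,\qquad b\in x^-_{m,1}L+x^-_{m,0}L,\qquad
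x^+_{i,s}b=0\quad\text{for all }i>m,\ s\in\Z .
\end{equation}
Since $m<n$, \eqref{ak} and \eqref{b} give $\form{a_n}{b}=0$. We show that
$b\notin Uv$.

Consider a product of $x^-_{m,0},\dots,x^-_{n,0}$ in any order. Let $k$ be the least
index such that $k=n$ or $x^-_{k,0}$ stands to the left of $x^-_{k+1,0}$. Commuting
letters at non-adjacent nodes, we may rewrite the product so that it begins with
$x^-_{k,0}\cdots x^-_{m,0}$. So if $b\in Uv$, then
\[
b=\sum_{k=m}^n x^-_{k,0}\cdots x^-_{m,0}\,w_k,\qquad w_k\in L_{[k+1,n]}.
\]
Take the largest $k$ with $w_k\neq0$. Choose a scalar multiple $Y$ of a monomial in
the $x^+_{i,s}$, $k<i\le n$, with $Yw_k=v$. It commutes with $x^-_{j,0}$ for
$j\le k$, so
\[
Yb\in y_k+\sum_{j<k}x^-_{j,0}L .
\]
By \eqref{ak}, $\form{a_k}{Yb}=\form{a_k}{y_k}\neq0$. But if $k<n$ then $Yb=0$ by
\eqref{b}, while if $k=n$ then $Y$ is a scalar and $\form{a_n}{b}=0$. This
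contradiction completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{pfsec}
Aligned $\ell$-weights of weight $\ka$ exist, and by Lemma \ref{stringlem}(ii) they
give affinizations. Those of type $+$ differ only by a rescaling of $u$, and
$\dag$ exchanges the two types. By Lemma \ref{dual} these affinizations are
therefore all equivalent. Fix one of them, $L(\f)$. Proposition \ref{good} and Lemma
\ref{formlem}(i) give
\begin{equation}\label{small}
d_{\al_K}(\f)=e_{\al_K}\qquad\text{for all }K\subseteq I.
\end{equation}

Let $L(\bg)$ be any affinization of $V(\ka)$, and let $\beta\in Q^+$. Suppose first
that $\bg$ is aligned on every component $J$ of $\supp\beta$. Then each
$(g_i)_{i\in J}$ extends to an $\ell$-weight of weight $\ka$ aligned on $I$, so
$d_\beta(\bg)=d_\beta(\f)$ by Lemma \ref{formlem}(ii). Otherwise, let
$J\subseteq\supp\beta$ be a minimal interval on which $\bg$ is not aligned. Then
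$\al_J\le\beta$, and $d_{\al_J}(\f)<d_{\al_J}(\bg)$ by \eqref{small} and Proposition
\ref{bad}. Hence $L(\f)\preceq L(\bg)$, and $L(\f)$ is least.

Finally, suppose $\bg$ is not aligned on $I$, and again take a minimal interval $J$
on which it is not aligned. Then $d_{\al_J}(\bg)>d_{\al_J}(\f)$. Every
$\beta'\le\al_J$ in $Q^+$ is of the form $\al_K$, so
$d_{\beta'}(\bg)\ge d_{\beta'}(\f)$ by \eqref{small} and Lemma \ref{formlem}(i).
Thus $L(\bg)\not\preceq L(\f)$, and $L(\bg)$ is not least. \qed

\begin{rem}\label{four}
The interval in Proposition \ref{bad} can carry more than three nonconstant strings.
In type $\mathrm A_4$, where $t_i=q$, take $a,a',z_1,z_4\in\Cx$ generic, and
\[
(p_1,p_2,p_3,p_4)=(a,a',a,a'),\qquad z_2=qa,\qquad z_3=qa',\qquad \ka_i^2=p_i/z_i .
\]
Then $\f$ has type $+$ on $[1,3]$ and type $-$ on $[2,4]$, but is not aligned on
$I$. So $L(\f)$ is not least, although its restriction to each proper interval is.
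The reduction to three nodes in \cite[Proposition 5.18]{MY} therefore does not hold
for such weights. The cause is that both types occur on $[2,3]$, which cannot happen
for two nonconstant strings when $V(\ka)$ is finite-dimensional. As we have seen,
the classification itself is unaffected.
\end{rem}

\end{document}
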